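\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cN}{\mathcal N}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb E}
\newcommand{\expl}{\par\smallskip\noindent\emph{Explanation.} }

\title{An $n^{1+\Omega(1)}$ Lower Bound for Time-Dependent\\ Negative Weight Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bellman--Ford algorithm remains correct when the weight of an edge depends monotonically on the label with which the edge is entered. For constant weights it has recently been superseded by almost-linear-time algorithms. We prove that no such algorithm exists for the general problem when the weights are given by an oracle. Every randomized algorithm must read $n^{1+\Omega(1)}$ weights, even on bounded-degree graphs with no negative cycles, integer labels below $n$, and weights in $\{-1,0,1\}$. For real labels we prove that the $O(mn)$ evaluations of Bellman--Ford are optimal up to a constant factor when $m\ge n^{1+\Omega(1)}$, and up to a factor $O(\log^2 n)$ on sparse graphs.

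The first bound comes from a recursive construction. A single subgraph hosts several independent instances on disjoint ranges of labels, and only one of them affects the answer. To learn which one, an algorithm must first solve a constant fraction of irrelevant instances. We measure hardness so that this small waste compounds over logarithmically many levels.
\end{abstract}

\section{Introduction}

We consider single-source shortest paths (SSSP) with \emph{time-dependent} weights. The input is a directed graph with $n$ vertices and $m$ edges, and a source $s$ with an initial label. A walk that enters an edge $e$ with label $x$ leaves it with label $f_e(x)=x+w_e(x)$. The weight $w_e(x)$ may be negative. Each $f_e$ is non-decreasing, which is known as the FIFO condition. There are no negative cycles: no closed walk decreases the label it starts with. The goal is to compute, for every vertex $v$, the smallest label $d(v)$ with which a walk from $s$ reaches $v$. This is the standard setting for time-dependent routing~\cite{Dre69,OR90} and for path algebras with totally ordered labels~\cite{GM08}. The Bellman--Ford algorithm~\cite{For56,Bel58} solves the problem with $O(mn)$ evaluations of the functions $f_e$.

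Two special cases can be solved much faster. If the weights are non-negative, Dijkstra's algorithm applies and evaluates each edge once~\cite{Dij59,Dre69}. If the weights are integers that do not depend on the label, near-linear time was achieved by Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW22}, and their bound was improved by Bringmann, Cassis, and Fischer~\cite{BCF23}.

For constant \emph{real} weights, Fineman~\cite{Fin24} gave the first polynomial improvement over Bellman--Ford. Building on the shortcutting method of Li, Li, Rao, and Zhang~\cite{LLRZ25}, Khanna and Song~\cite{KS26} and, independently, Li, Li, and Zhang~\cite{LLZ26} reached $n^{2+o(1)}$ time. Hair, Li, Li, and Zhang~\cite{HLLZ26} then reached $m^{1+o(1)}$ time. These algorithms reweight the graph by vertex potentials, so they rely on an edge having the same weight at every label. Bellman--Ford does not. It is natural to ask whether Bellman--Ford can be replaced by an almost-linear-time algorithm on all the inputs that it solves.

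Earlier lower bounds concern constant weights, and restrict either the algorithm or the paths. Eppstein~\cite{Epp23} and Hu and Kozma~\cite{HK24} treat non-adaptive sequences of relaxations. Atalig \emph{et al.}~\cite{AHS24} allow adaptivity through a limited set of tests. Kociumaka and Polak~\cite{KP22} give conditional bounds for hop-bounded paths.

\paragraph{Our results.}
We answer the question in the negative. The algorithm knows the graph and may perform arbitrary computation. It is charged only for \emph{queries}, each of which returns $w_e(x)$ for an edge $e$ and a label $x$ of its choice.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every large enough $n$, there is a bounded-degree graph with at most $n$ vertices on which every randomized algorithm for time-dependent SSSP with success probability $2/3$ makes $\Omega(n^{1+c})$ queries in expectation on some input. This holds even if the labels are integers in $[0,n)$, all weights $w_e(x)$ lie in $\{-1,0,1\}$, and only one distance is requested.
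\end{theorem}

On the same graphs, time-dependent weights in $\{0,1\}$ take linear time, and constant weights in $\{-1,0,1\}$ take near-linear time~\cite{BNW22}. The difficulty thus comes from combining the two features. Since the labels are small, \cref{thm:main} also rules out almost-linear-time scaling algorithms. It remains true if the algorithm may invert the functions $f_e$, because with weights in $\{-1,0,1\}$ an inversion takes $O(1)$ ordinary queries.

For real labels we determine the query complexity on all polynomially dense graphs.

\begin{theorem}\label{thm:real}
For every large enough $n$ and $8n\le m\le n^2$, there is a graph with at most $n$ vertices and $m$ edges on which every randomized algorithm for time-dependent SSSP with real labels and success probability $2/3$ makes $\Omega(mn/\log^2n)$ queries in the worst case. If $m\ge n^{1+\delta}$ for a constant $\delta>0$, the bound is $\Omega(mn)$.
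\end{theorem}

On dense graphs, the $n^{2+o(1)}$ bound of~\cite{KS26,LLZ26} therefore becomes $\Theta(n^3)$ once weights may depend on labels.

\paragraph{Organization.}
\cref{sec:prelim} fixes the model. \cref{sec:tools} proves three lemmas, the last of which analyzes a probing game of constant size. \cref{sec:main} turns this game into a recursive family of networks and proves \cref{thm:main}. \cref{sec:real} proves \cref{thm:real}.

\paragraph{Note.}
These are oracle lower bounds. They do not improve the running time for constant weights. \cref{thm:main} falls well short of a tight bound: our proof gives $c=4\cdot10^{-5}$, and we do not know whether $O(mn)$ can be improved polynomially for small labels. \cref{thm:real} is the easier result, and its proof relies on unbounded precision and on the absence of inverse queries.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
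We write $[U]=\{0,\dots,U-1\}$. For a walk $P$, let $f_P$ be the composition of the functions on its edges. It is convenient to reverse the order of the labels and call them \emph{heights}, so \emph{from now on larger is better}. The functions $f_e$ are still non-decreasing, and $d(v)$ is the largest height with which a walk from $s$ reaches $v$. A \emph{network} is a graph together with such functions, a source, and an initial height.

\paragraph{Conservative networks.}
A network is \emph{conservative} if $f_C(x)\le x$ for every closed walk $C$ and every height $x$. This is the absence of negative cycles. We verify it using the following consequence of monotonicity.

\begin{observation}\label{obs:laps}
Suppose $f_C(x)>x$, and traverse $C$ repeatedly starting from height $x$. Then the heights in every lap are at least the corresponding heights in the first lap. In particular, every lap ends above $x$.
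\end{observation}

\paragraph{Unit networks.}
A \emph{unit map} is a non-decreasing function $f:[U]\to[U]$ with $f(0)=0$ and $|f(x)-x|\le1$ for all $x$. A \emph{unit network} $\cN$ is a conservative network in which every edge carries a unit map. Its source $s$ has no incoming edges and has initial height $U-1$. It also has a sink $t$, which is reachable from $s$ and has no outgoing edges. We set $\val(\cN)=1$ if $d(t)>0$, and $\val(\cN)=0$ otherwise.

\paragraph{Hard distributions.}
An algorithm for unit networks need not repeat a query, so we view it as a distribution over finite decision trees. Let $\mu$ be a distribution over pairs $(\cN^0,\cN^1)$ of unit networks on a fixed graph, with $\val(\cN^0)=0$ and $\val(\cN^1)=1$. A query \emph{separates} the pair if its answers in $\cN^0$ and $\cN^1$ differ. We call $\mu$ \emph{$T$-hard} if every algorithm, when run on $\cN^0$, satisfies
\[
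\E[\text{number of queries}]\ \ge\ T\cdot\Pr[\text{some query separates the pair}].
\]
The algorithm is not required to compute anything, and it is not told when it has separated the pair. This measure is close in spirit to randomized certificate complexity~\cite{Aar08} and to sabotage complexity~\cite{BK18}.

\section{Useful Tools}\label{sec:tools}

\begin{lemma}\label{lem:hard}
If $\mu$ is $T$-hard, then every algorithm that computes $\val$ with probability at least $2/3$ makes at least $T/3$ queries in expectation on some unit network.
\end{lemma}
\begin{proof}
Run the algorithm on $\cN^0$ and on $\cN^1$ with the same coins. If no query separates the pair, the two outputs agree and one of them is wrong. This has probability at most $2/3$, so the pair is separated with probability at least $1/3$.
\end{proof}

The next lemma lets us build arbitrary monotone functions from unit maps.

\begin{lemma}\label{lem:wire}
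Every non-decreasing $\varphi:[U]\to[U]$ with $\varphi(0)=0$ is a composition of $U$ unit maps.
\end{lemma}
\begin{proof}
Let $\varphi_j(x)$ be the median of $x-j$, $\varphi(x)$ and $x+j$. Each $\varphi_j$ is non-decreasing and fixes $0$. Moreover $\varphi_0$ is the identity, $\varphi_U=\varphi$, and $|\varphi_{j+1}-\varphi_j|\le1$. We first show that
\begin{equation}\label{eq:order}
\varphi_j(x)\le\varphi_j(x')\quad\Longrightarrow\quad\varphi_{j+1}(x)\le\varphi_{j+1}(x').
\end{equation}
This is clear if $x\le x'$. If $x>x'$, then $\varphi_j(x)$ and $\varphi_j(x')$ have a common value $y$. From $y\le x'+j<x+j$ we get $\varphi(x)\le y$, and from $y\ge x-j>x'-j$ we get $\varphi(x')\ge y$. Hence $\varphi(x)=\varphi(x')=y$, and so $\varphi_{j+1}(x)=\varphi_{j+1}(x')=y$.

Now define
\[
u_j(y)=\max\big(\{y-1\}\cup\{\varphi_{j+1}(x):\varphi_j(x)\le y\}\big).
\]
This function is non-decreasing, maps $[U]$ to $[U]$, and moves each point by at most $1$. By~\eqref{eq:order} we have $u_j\circ\varphi_j=\varphi_{j+1}$, which also gives $u_j(0)=0$. Thus $\varphi=u_{U-1}\circ\dots\circ u_0$.
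\end{proof}

\paragraph{A probing game.}
Fix the constants
\[
g=8000,\qquad B=4000,\qquad L=10B,\qquad S=2gL.
\]
There are $g$ \emph{tracks}. Each track has $2L$ \emph{columns}, numbered from $1$, so there are $S$ columns in total. Each column has $13$ \emph{cells}, one for each \emph{floor} $p\in\{0,\dots,12\}$. We write $(a,i,p)$ for the cell of track $a$ in column $i$ on floor $p$. Each half of a track is divided into $B$ blocks of $10$ consecutive columns.

A random \emph{layout} consists of three independent uniform choices: an ordered pair of distinct tracks $\alpha,\beta$, a number $z\in\{1,2\}$, and a vector $J$ that gives each track $a$ a block index $J_a$. Tracks other than $\alpha$ and $\beta$ are \emph{ordinary}. The \emph{key columns} of track $a$ are those in block $J_a$ of either half. In each of these two blocks an initial segment of the columns is \emph{raised}, and its length is given by the following table. No other column is raised.
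\begin{center}
\begin{tabular}{c|cc}
track & first half & second half\\\hline
ordinary & $4$ & $4$\\
$\alpha$ & $7+z$ & $0$\\
$\beta$ & $0$ & $11-z$
\end{tabular}
\end{center}
Let $r_a(i)$ be the number of raised columns among the first $i$ columns of track $a$. A cell $(a,i,p)$ is a \emph{target} if $a$ is ordinary, $i$ is not a key column, and $p=z+r_a(i-1)$. Every layout has exactly
\[
M=20(g-2)(B-1)
\]
targets. A \emph{strategy} probes distinct cells adaptively, and each probe reveals whether the column of the cell is raised.

\begin{lemma}\label{lem:game}
Fix a deterministic strategy. Let $X$ be the number of cells that it probes outside key columns, and let $Y$ be the number of targets that it probes. Then $\E[X]\ge\frac{642}{641}\,\E[Y]$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:game}}

A track is \emph{opened} when one of its key columns is first probed. Let $\rho$ be the probability that $\alpha$ or $\beta$ is opened. Call a probe \emph{early} if neither $\alpha$ nor $\beta$ has been opened before it. Let $X_0$ and $Y_0$ be the contributions of the early probes to $X$ and $Y$. We show that half of the early probes are wasted, and that opening $\alpha$ or $\beta$ takes many early probes.

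\begin{claim}\label{clm:waste}
$\E[Y_0]\le\E[X_0]/2$.
\end{claim}
\begin{proof}
Fix $\alpha$, $\beta$ and $J$. The raised columns for $z=1$ and $z=2$ differ only among the key columns of $\alpha$ and $\beta$, so the early probes do not depend on $z$. A cell outside the key columns is a target for at most one of the two values of $z$.
\end{proof}

\begin{claim}\label{clm:open}
$\E[X_0]\ge g(B-1)\rho/16$.
\end{claim}
\begin{proof}
Consider the \emph{reference run}, in which all $g$ tracks are raised as ordinary tracks, using the same vector $J$. It is independent of $(\alpha,\beta)$. The real run makes the same probes up to and including the first opening of $\alpha$ or $\beta$. Cut the reference run just after it has opened $g/4$ tracks, if it ever does. Let $\kappa\le g/4$ be the number of tracks opened in the cut run, and let $Z$ be its number of probes outside key columns.

Fix $J$. If $\kappa<g/4$, the run was not cut, and it opens $\alpha$ or $\beta$ with probability at most $2\kappa/g$. If $\kappa=g/4$, then $4\kappa/g=1$. In both cases, with probability at least $1/2$ the cut run opens neither $\alpha$ nor $\beta$, and then $X_0\ge Z$. Therefore
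\[
\rho\le\frac{4\,\E[\kappa]}{g},\qquad \E[X_0]\ge\frac{\E[Z]}2.
\]
It remains to prove that $\E[Z]\ge\frac{B-1}2\E[\kappa]$.

Fix a track $a$ and the block indices of all other tracks. Consider the run in which $a$ has no raised columns and the other tracks are ordinary, cut after $g/4$ of the other tracks are opened. Let $j_1,\dots,j_\tau$ be the distinct block indices of $a$ that it probes, in order. The cut reference run agrees with this run until $a$ is opened. If $J_a=j_i$, then $a$ is opened after at least $i-1$ probes in its non-key columns. If $J_a$ is not in the list, then $a$ is not opened and receives at least $\tau$ such probes. So $a$ contributes $\tau/B$ to $\kappa$ in expectation, and its expected contribution to $Z$ is at least
\[
\frac1B\left(\frac{\tau(\tau-1)}2+(B-\tau)\tau\right)=\frac\tau B\cdot\frac{2B-\tau-1}2\ \ge\ \frac\tau B\cdot\frac{B-1}2.
\]
Averaging over the other indices and summing over $a$ proves the claim.
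\end{proof}

Probes that are not early occur with probability at most $\rho$, and they hit at most $M$ targets. Since $M\le20g(B-1)$, the two claims give
\[
\E[Y]\le\E[Y_0]+M\rho\le\left(\tfrac12+320\right)\E[X_0].
\]
Every probed target is also counted in $X$, so $X-Y\ge X_0-Y_0$. Hence
\[
\E[X]-\E[Y]\ge\frac{\E[X_0]}2\ge\frac{\E[Y]}{641},
\]
which proves the lemma.

\section{The Main Construction}\label{sec:main}

We construct graphs $G_0,G_1,\dots$ and distributions $\mu_0,\mu_1,\dots$, where $\mu_k$ is supported on pairs of unit networks on $G_k$ with heights in $[U_k]$ and $U_k=2\cdot13^k$. The graph $G_0$ is a single edge $(s,t)$. Its function maps $1$ to $0$ in $\cN^0$ and $1$ to $1$ in $\cN^1$, so $\mu_0$ is $1$-hard.

The graph $G_{k+1}$ contains $S$ copies of $G_k$, one for each column of the probing game. We will show that $\mu_{k+1}$ is $1.001\,S$ times as hard as $\mu_k$. Amplifying a constant-size gap by recursion is a standard method in query complexity; see, e.g.,~\cite{SW86}. The work lies in realizing such a gap with monotone functions and without negative cycles.

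\paragraph{Several instances on one subgraph.}
We divide the heights into $13$ floors of $U_k$ consecutive heights. A copy of $G_k$ carries an independent level-$k$ network on each floor, and these networks are the cells of the column. A walk that enters the column on floor $p$ can leave on floor $p+1$ if that cell has value $1$. Otherwise it leaves on floor $p$. All cells of a raised column have value $1$.

\paragraph{Hiding the relevant floor.}
The best walk enters each ordinary track on floor $z$, passes through its targets, and leaves on floor $z+8$. If one target has value $1$, the walk gains one more floor, and the network is designed to detect this gain. To rule it out, an algorithm must solve one cell in nearly every column. The floor of that cell depends on $z$, which is recorded only in the tracks $\alpha$ and $\beta$. Track $\alpha$ supplies the starting floor $z$, and track $\beta$ tests whether some ordinary track ends above $z+8$. Work done before one of them is found goes to the wrong floor half of the time.

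\paragraph{Avoiding negative cycles.}
Any track might be $\alpha$ or $\beta$, so every track must be able to feed every other one, and the graph has many cycles. We attach a threshold and a cap to each edge between tracks. A walk that misses a threshold drops to height $0$ and stays there.

\subsection{The Networks of Level $k+1$}

Write $U=U_k$. A height $x=pU+y$ with $y\in[U]$ lies on floor $p$. Let $\langle p\rangle=pU+U-1$ for $1\le p\le12$, and let $\langle0\rangle=0$. A \emph{wire computing $\varphi$} is a path of $13U$ new edges whose unit maps compose to $\varphi$. Every function used below is non-decreasing and fixes $0$, so the wires exist by Lemma~\ref{lem:wire}.

\begin{mdframed}
\noindent\textbf{Phase 1: The graph and its fixed functions.}
\begin{enumerate}
\item Each track $a$ has \emph{junction} vertices $a_0,\dots,a_{2L}$. For $1\le i\le2L$, its column $i$ is a copy of $G_k$ whose source is $a_{i-1}$. A wire from the sink of this copy to $a_i$ maps $pU+y$ to $0$ if $p=0$, to $\langle p\rangle$ if $p\ge1$ and $y=0$, and to $\langle\min\{p+1,12\}\rangle$ otherwise.

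\expl The wire converts the value of a cell into a gain of one floor. It also places the walk at the top of its floor, which is the initial height for the next cell.

\item Add a source $s$ and a sink $t$. For each track $a$, a wire from $s$ to $a_0$ maps every positive height to $\langle1\rangle$. A wire from $a_{2L}$ to $t$ maps the heights on floor $12$ to $1$, and all other heights to $0$.

\item Let $\lambda(p)=\min\{\max\{p-8,0\},3\}$. For every ordered pair of \emph{distinct} tracks $a,b$, add a \emph{start link} from $a_L$ to $b_0$ and an \emph{end link} from $a_{2L}$ to $b_L$. Each link is a wire computing $pU+y\mapsto\langle\lambda(p)\rangle$.

\expl The start links let $\alpha$ send floor $z$ to the other tracks. The end links let the ordinary tracks report to $\beta$. They do not depend on the layout, so querying them reveals nothing.
\end{enumerate}
\noindent\textbf{Phase 2: The random functions.}
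\begin{enumerate}[start=4]
\item Draw a layout $(\alpha,\beta,z,J)$. For every cell $\sigma$, independently draw a pair $(\cN^0_\sigma,\cN^1_\sigma)$ from $\mu_k$. Draw a uniformly random target $\sigma^*=(a^*,i^*,p^*)$.

\item In $\cN^0$, a cell $\sigma$ \emph{holds} $\cN^1_\sigma$ if its column is raised, and $\cN^0_\sigma$ otherwise. The network $\cN^1$ is the same, except that $\sigma^*$ holds $\cN^1_{\sigma^*}$.

\item The copy of an edge $e$ of $G_k$ in column $i$ of track $a$ maps $pU+y$ to $pU+f(y)$, where $f$ is the function of $e$ in the network held by the cell $(a,i,p)$.

\expl This is a unit map on $[13U]$. It preserves the floor, and a query to it is a query to a single cell.
\end{enumerate}
\end{mdframed}

Let $\mu_{k+1}$ be the distribution of $(\cN^0,\cN^1)$.

\subsection{Correctness and Hardness Analysis}

We assume that $\mu_k$ is supported on pairs of unit networks with values $0$ and $1$. \cref{sec:structure} proves the same for $\mu_{k+1}$. \cref{sec:hardness} bounds its hardness, and \cref{sec:overall} completes the proof of \cref{thm:main}.

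\subsubsection{Structural Properties}\label{sec:structure}

Every wire into a junction outputs a height of the form $\langle p\rangle$. We then say that the walk is at the junction on floor $p$. The next observation is immediate from Steps 1 and 6.

\begin{observation}\label{obs:cross}
Suppose a walk is at $a_{i-1}$ on floor $p$, and let $v$ be the value of the network held by $(a,i,p)$. If the walk crosses column $i$ to $a_i$, it arrives on a floor at most $p+v$. If $p\ge1$ and $p+v\le12$, some crossing attains this floor. The bound $p+v$ is non-decreasing in $p$, since $v\in\{0,1\}$.
\end{observation}

\begin{claim}\label{clm:links}
In $\cN^0$ and in $\cN^1$, a walk that traverses five complete links ends at height $0$, whatever its initial vertex and height.
\end{claim}
\begin{proof}
Every edge fixes $0$. So suppose that five consecutive links of the walk all output positive heights. Each of them starts on a floor at least $9$ and ends on a floor at most $3$. Between two consecutive links the walk moves forward along one track. By Observation~\ref{obs:cross}, it gains at most $5$ floors in any half with at most $4$ raised columns, allowing one floor for $\sigma^*$. This is not enough to climb from $3$ to $9$. Therefore:
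\begin{itemize}
\item an end link is never followed by a start link, as no column lies between them;
\item if a start link is followed by a start link, the track between them is $\alpha$;
\item if an end link is followed by an end link, the track between them is $\beta$.
\end{itemize}
Since a link joins distinct tracks, no three consecutive links have the same type. The sequence thus consists of at most two start links followed by at most two end links, a contradiction.
\end{proof}

\begin{lemma}\label{lem:conservative}
The networks $\cN^0$ and $\cN^1$ are conservative.
\end{lemma}
\begin{proof}
Let $C$ be a closed walk. If $C$ uses no edge of a link, it lies inside one column. It then stays on one floor, and $f_C(x)\le x$ because the network held by that cell is conservative. Otherwise, six laps of $C$ traverse at least five complete links, so they end at height $0$ by Claim~\ref{clm:links}. By Observation~\ref{obs:laps}, this excludes $f_C(x)>x$.
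\end{proof}

\begin{lemma}\label{lem:value}
For $\varepsilon\in\{0,1\}$, we have $\val(\cN^\varepsilon)=\varepsilon$.
\end{lemma}
\begin{proof}
We show that $d(a_i)=\langle\pi(a_i)\rangle$ for every junction, where
\[
\pi(a_i)=\begin{cases}
1+r_a(i)&\text{if }a=\alpha,\\
z+r_a(i)+\varepsilon\cdot\mathbf 1[i\ge L]&\text{if }a=\beta,\\
z+r_a(i)+\varepsilon\cdot\mathbf 1[a=a^*\text{ and }i\ge i^*]&\text{otherwise.}
\end{cases}
\]
At the endpoints of links, these floors are as follows.
\begin{center}
\begin{tabular}{c|ccc}
track $a$&$\pi(a_0)$&$\pi(a_L)$&$\pi(a_{2L})$\\\hline
ordinary&$z$&$z+4$ or $z+5$&$z+8+\varepsilon\cdot\mathbf 1[a=a^*]$\\
$\alpha$&$1$&$z+8$&$z+8$\\
$\beta$&$z$&$z+\varepsilon$&$11+\varepsilon$
\end{tabular}
\end{center}

We first check, by induction along a walk from $s$, that it never exceeds $\pi$ at a junction.
\begin{itemize}
\item A wire from $s$ outputs floor $1$.
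\item The cell $(a,i,\pi(a_{i-1}))$ has value $1$ only if its column is raised, or if it is $\sigma^*$ and $\varepsilon=1$. In both cases $\pi(a_i)\ge\pi(a_{i-1})+1$. So crossing a column preserves the bound, by Observation~\ref{obs:cross}.
\item A start link from $\alpha$ outputs at most floor $z$, and it does not enter $\alpha$. Every other start link begins on a floor at most $7$ and outputs $0$.
\item An end link into a track $b\ne\beta$ outputs at most floor $3\le\pi(b_L)$. An end link into $\beta$ comes from another track, so it outputs at most floor $z+\varepsilon$.
\end{itemize}

These floors are also attained. Start on floor $1$ at $\alpha_0$ and follow track $\alpha$. Its start links give floor $z$ to all other tracks, which we follow in turn. Finally, the end link from $a^*$ gives floor $\lambda(z+8+\varepsilon)=z+\varepsilon$ to $\beta_L$, and we follow the second half of $\beta$.

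Hence some track ends on floor $12$ if and only if $\varepsilon=1$, and this is the condition for $d(t)>0$.
\end{proof}

\subsubsection{Hardness of One Level}\label{sec:hardness}

\begin{lemma}\label{lem:step}
If $\mu_k$ is $T$-hard, then $\mu_{k+1}$ is $\frac{642}{641}MT$-hard.
\end{lemma}
\begin{proof}
Run an arbitrary algorithm on $\cN^0$, and let $Q$ be its number of queries. Say that a cell $\sigma$ is \emph{probed} when it first receives a query that separates $(\cN^0_\sigma,\cN^1_\sigma)$. Let $X$ be the number of probed cells outside key columns, and let $Y$ be the number of probed targets. We relate $Q$ to $X$, then $X$ to $Y$, and then $Y$ to the probability of separating $(\cN^0,\cN^1)$.

First fix the layout and a cell $\sigma$ outside the key columns. This cell holds $\cN^0_\sigma$. Consider the level-$k$ algorithm that draws the pairs of all other cells itself, simulates our algorithm, and passes the queries in $\sigma$ to its own oracle. Since $\mu_k$ is $T$-hard, the expected number of queries in $\sigma$ is at least $T\cdot\Pr[\sigma\text{ is probed}]$. Summing over $\sigma$ and averaging over the layout gives
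\[
\E[Q]\ge T\cdot\E[X].
\]

Next fix the coins of the algorithm and the pairs of all cells, and leave the layout random. Queries to wires now have fixed answers, as do queries that do not separate the pair of their cell. The answer to any other query is determined by whether its column is raised. So the probed cells are chosen by a deterministic strategy in the probing game. Applying Lemma~\ref{lem:game} and averaging gives
\[
\E[X]\ge\tfrac{642}{641}\,\E[Y].
\]

Finally, some query separates $(\cN^0,\cN^1)$ if and only if $\sigma^*$ is probed. The run on $\cN^0$ does not depend on which of the $M$ targets is chosen as $\sigma^*$. So this event has probability $\E[Y]/M$, and the lemma follows.
\end{proof}

\subsubsection{Overall Bound}\label{sec:overall}

Besides its $S$ columns, $G_{k+1}$ has a constant number of wires, each with $U_{k+1}$ edges. The number of edges of $G_k$ therefore satisfies $m_{k+1}=Sm_k+O(13^k)$, which gives $m_k=\Theta(S^k)$. All degrees are at most $3g$, and for $k\ge1$ the graph $G_k$ has more than $U_k$ vertices.

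We have $M/S=(1-1/4000)^2$ and $S=6.4\cdot10^8$. With $c=4\cdot10^{-5}$,
\[
\tfrac{642}{641}M\ \ge\ 1.001\,S\ \ge\ S^{1+c}.
\]
By Lemmas~\ref{lem:conservative}, \ref{lem:value} and~\ref{lem:step} and induction, $\mu_k$ is $S^{(1+c)k}$-hard.

Given $n$, take the largest $k$ for which $G_k$ has at most $n$ vertices. Then $S^k=\Theta(n)$ and $U_k\le n$. The distance $d(t)$ determines the value of the network, so by Lemma~\ref{lem:hard} computing it takes $\Omega(n^{1+c})$ queries in expectation. Replacing each height $x$ by the label $U_k-1-x$ gives FIFO weights in $\{-1,0,1\}$ with no negative cycles. This proves \cref{thm:main}.

\section{Real Labels}\label{sec:real}

We now prove \cref{thm:real}. The hard instance has many stages. In each stage a new height spreads from one vertex to a large part of the graph, and a single hidden edge increases it further. The later stages are visible only from a very short interval of heights, which the algorithm cannot locate before it finds the hidden edge. Eppstein~\cite{Epp23} also uses a routing network to handle sparse graphs. The cost of locating a real number by queries also underlies Hochbaum's lower bound for nonlinear optimization~\cite{Hoc94}.

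\paragraph{The graph.}
Take integers $b\ge4$ and $\ell\ge1$, let $N=b^\ell$, and let $1\le D\le N$. The vertices are the pairs $(j,u)$ with $0\le j\le\ell$ and $u\in[b]^\ell$. There is an edge from $(j-1,u)$ to $(j,u')$ whenever $u$ and $u'$ agree outside coordinate $j$. We call the vertices of layer $0$ \emph{inputs} and those of layer $\ell$ \emph{outputs}. These edges contain a unique path, called a \emph{route}, from each input to each output. The routes from one input form a tree, and each vertex lies on exactly $N$ routes. Two routes from different inputs can meet only if their outputs agree in the first coordinate.

We also add $DN$ \emph{return edges}, which form a $D$-regular bipartite graph from the outputs to the inputs. Let $K=\lfloor N/(32(\ell+1))\rfloor$, and assume $K\ge1$.

\paragraph{The hidden path.}
Let $u_0=s$ be an input. For $i=0,\dots,K-1$ we choose a route $P_i$ from $u_i$ and a return edge $e_i$ from its end to an input $u_{i+1}$. In step $i$, call a route \emph{free} if it is vertex-disjoint from $P_0,\dots,P_{i-1}$. We maintain that at least $N/2$ routes from $u_i$ are free. Let $W_i$ be the tree formed by these routes.

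Call an input \emph{good} if it differs from $u_i$ and at most $N/4$ of its routes are not free. At most $(\ell+1)KN\le N^2/32$ routes are not free, so at most $N/8+1\le N/4$ inputs are not good. Hence at least $DN/4$ return edges lead from an output of $W_i$ to a good input. Choose $e_i$ uniformly among them. Let $P_i$ be the route from $u_i$ to its tail, and let $u_{i+1}$ be its head. The route $P_i$ meets at most $N/b\le N/4$ routes from $u_{i+1}$, so the invariant is maintained. The concatenation $P=P_0e_0P_1e_1\cdots P_{K-1}e_{K-1}$ is a simple path.

\paragraph{The functions.}
Let $q=\lfloor KDN/32\rfloor$ and $R=10K\cdot2^{q+1}+1$. Let $\xi_0=1$, and draw $\xi_1,\dots,\xi_{K+1}$ independently and uniformly from $\{1,\dots,R-1\}$. Define
\[
h_i=\sum_{j=0}^i\xi_jR^{-j-1},\qquad I_i=[h_i,\ h_i+R^{-i-1}).
\]
Then $h_0<\dots<h_{K+1}$, and $h_j\in I_i$ for all $j\ge i$. Heights range over $[0,1]$, and the initial height is $h_0$. For $x\ge h_{K+1}$, set $f_e(x)=x$. For $x<h_{K+1}$, set
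\[
f_e(x)=\max\big(\{0\}\cup\{h_i:e\in W_i,\ h_i\le x\}\cup\{h_{i+1}:e=e_i,\ h_i\le x\}\big).
\]
These functions are non-decreasing. The largest distance is $h_K$, and it is attained along $P$.

\begin{lemma}
This network is conservative.
\end{lemma}
\begin{proof}
Heights at least $h_{K+1}$ never change, so consider walks that start, and hence stay, below $h_{K+1}$. We claim that such a walk is a subpath of $P$ if it ends on $P_i$ with height at least $h_i$. Its last edge, if there is one, was entered at height at least $h_j$, and either lies in $W_j$ with $j\ge i$ or equals $e_j$ with $j\ge i-1$. The trees $W_j$ with $j>i$ avoid $P_i$, and so do the heads of the edges $e_j$ with $j\ge i$. Since $W_i$ is a tree, the last edge is therefore an edge of $P_i$ entered at height at least $h_i$, or it is $e_{i-1}$ entered at height at least $h_{i-1}$. The claim follows by induction on the length of the walk.

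Now suppose $f_C(x)>x$. Some edge of $C$ increases the height, so it is an edge $e_i$ entered at height at least $h_i$. By Observation~\ref{obs:laps}, it is entered at such a height in the second lap as well. The walk up to that moment repeats a vertex, but by the claim it is a subpath of the simple path $P$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:stages}
A deterministic algorithm with at most $q$ queries outputs $h_K$ with probability at most $3/5$.
\end{lemma}
\begin{proof}
Run the algorithm against a \emph{staged oracle}, starting in stage $0$. In stage $i<K$, this oracle answers a query $(e,x)$ with $x$ if $x\ge h_{i+1}$, and with $f_e(x)$ otherwise. The stage ends when $e_i$ is queried at a height in $[h_i,h_{i+1})$. We stop the run if it reaches stage $K$. Call the run \emph{lucky} if, in some stage $i<K$, it queries or outputs a number in $I_{i+1}$.

In stage $i$ the staged oracle agrees with the true one outside $[h_{i+1},h_{K+1})\subseteq I_{i+1}$, and $h_K\in I_{i+1}$. So if the run is not lucky and does not reach stage $K$, it coincides with the true run and its output is wrong. We bound the probabilities of the two remaining events.

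Fix all the edges $e_j$ and the digits $\xi_0,\dots,\xi_i$. They determine the run before stage $i$. Until stage $i$ ends, each answer is determined by whether $x\ge h_{i+1}$. Over all values of $\xi_{i+1}$, at most $2^{q+1}$ numbers can therefore be queried or output in this stage. Each lies in $I_{i+1}$ for at most one value of $\xi_{i+1}$. Summing over $i$, the run is lucky with probability at most $K\cdot2^{q+1}/(R-1)=1/10$.

Next fix all the digits and the edges $e_0,\dots,e_{i-1}$. Until stage $i$ ends, the answers do not depend on $e_i$, which is uniform among at least $DN/4$ edges. So the probability that stage $i$ is reached and ends within $DN/16$ queries is at most $1/4$. A run that reaches stage $K$ with at most $q$ queries has at least $K/2$ such stages. By Markov's inequality, this has probability at most $1/2$.
\end{proof}

\paragraph{Choosing the parameters.}
By Lemma~\ref{lem:stages} and averaging over the coins, a randomized algorithm with success probability $2/3$ needs more than $q=\Omega(DN^2/\ell)$ queries. The graph has $(\ell+1)N$ vertices and $(\ell b+D)N$ edges. We take $D=\min\{N,\lfloor m/(2N)\rfloor\}$ in both of the following cases.

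If $m\ge n^{1+\delta}$, let $\ell=\lceil2/\delta\rceil$ and $b=\lfloor(n/(\ell+1))^{1/\ell}\rfloor$. Then $N=\Theta(n)$, $\ell bN\le m/2$ and $DN=\Omega(m)$, so $q=\Omega(mn)$.

If $8n\le m\le n^{3/2}$, let $b=4$ and let $\ell$ be the largest integer with $(\ell+1)4^\ell\le n$. Then $N=\Theta(n/\log n)$, $\ell bN\le m/2$ and $DN=\Omega(m)$, so $q=\Omega(mn/\log^2n)$. Together with the first case for $\delta=1/2$, this covers all densities and proves \cref{thm:real}.

\end{document}
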